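\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb Z}
\newcommand\Grp{\mathbf{Grp}}
\newcommand\TG{\mathbf{TGrp}}
\newcommand\sS{\mathbf{sSet}}
\newcommand\Red{\mathbf{sSet}_0}
\newcommand\Weq{\mathcal W}
\newcommand\Pl{B^+}
\newcommand\bD{\overline{\Delta}{}}
\DeclareMathOperator\Cyl{Cyl}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\sk{sk}

\begin{document}

\title{A model structure on the category of groups\\ and the Kan--Thurston theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
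We prove that the category of groups carries a model structure whose weak
equivalences are the homology isomorphisms (for integral homology, and more
generally for any homology theory), and that it is Quillen equivalent to the
corresponding localization of pointed connected spaces. It is obtained by
transfer from groups endowed with a perfect normal subgroup, for which we
turn the Kan--Thurston theorem into a Quillen equivalence.
\end{abstract}

\section*{Introduction}

In~\cite{KT}, Kan and Thurston show that every pointed connected space $K$
receives an acyclic map from the classifying space of a discrete group $G$.
The kernel $P$ of $G\to\pi_1K$ is perfect, and $K$ is recovered from $(G,P)$
by Quillen's plus construction. The homotopy category of pointed connected
spaces thus becomes a category of fractions of the category of such
pairs~\cite{KT,BDH}. These pairs are the topogenic groups, whose homotopy
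theory was studied by Heller~\cite{Heller}. The theorem was later reproved
and refined, for instance by Maunder~\cite{Maunder} and Leary~\cite{Leary}.
McDuff~\cite{McDuff} gave an analogue for monoids, which Chuang, Holstein and
Lazarev~\cite{CHL} promoted to an equivalence of $\infty$-categories.

Several other discrete models of homotopy types are known to form model
categories. This is the case of small categories~\cite{Thomason}, of
posets~\cite{Raptis} and, by a recent result, of strict $n$-categories for
all $n\geq1$~\cite{OpenAI}. For groups, two questions of this kind have
remained open as far as we know. Does the Kan--Thurston theorem come from a
Quillen equivalence? Is there a model structure on the category of groups
itself whose weak equivalences are the homology isomorphisms?

We answer both questions positively. The difficulty lies in pushouts. An
amalgamated product is a homotopy pushout when both homomorphisms are
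injective, but a cofibration has to be pushed out along arbitrary
homomorphisms. In fact, the injections cannot all be cofibrations
(Remark~\ref{rem:trefoil}).

Our method resembles the construction by Ara and M\'etayer~\cite{AM} of the
folk model structure on strict $\infty$-groupoids. They control pushouts by
means of the immersions of~\cite{LMW}, a class of split monomorphisms which
is stable under pushouts and consists of weak equivalences. They then carry
this control along a functor having adjoints on both sides. Our proof has
two analogous steps. Our immersions are not deformation retracts: they adjoin to a
group an acyclic group centralizing a given subgroup. The new observation is
that an immersion can be used to create a copy of its source which stays
embedded after any pushout. Gluing along this copy yields mapping cylinders
all of whose pushouts are homotopy pushouts.

The text has four sections. Section~\ref{sec:defs} introduces topogenic
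groups and their weak equivalences, and Section~\ref{sec:plus} collects what
we need about the plus construction. In Section~\ref{sec:model}, we build the
model structure on topogenic groups (Theorem~\ref{thm:model}) and transfer it
to groups (Theorem~\ref{thm:transfer}). In Section~\ref{sec:compar}, we
construct the Quillen equivalences with reduced simplicial sets
(Theorem~\ref{thm:compar}). From the Kan--Thurston theory, we only use the
fact that every group embeds in an acyclic one.

\section{Topogenic groups}\label{sec:defs}

This section fixes our terminology and establishes the elementary properties
of topogenic groups. Homology has integer coefficients unless others are
specified.

\subsection{Acyclic groups}

A group $A$ is \emph{acyclic} if $H_n(A)=0$ for all $n\geq1$. Such a group is
perfect.

\begin{proposition}[Kan--Thurston, Baumslag--Dyer--Heller]\label{prop:embed}
Every group embeds in an acyclic group, and every countable group embeds in a
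countable acyclic group.
\end{proposition}

\begin{proof}
See~\cite{KT} or~\cite{BDH} for the first assertion. For the second, let
$S_0$ be a countable subgroup of an acyclic group $A$. The homology of a
countable group is countable, and homology commutes with directed unions. We
can thus find countable subgroups $S_0\subset S_1\subset\cdots$ of $A$ such
that $H_n(S_k)\to H_n(S_{k+1})$ is zero for all $n\geq1$ and $k\geq0$. Their
union is acyclic.
\end{proof}

\subsection{The category of topogenic groups}

\begin{definition}
A \emph{topogenic group} is a pair $X=(G,P)$, where $G$ is a group and $P$ is
a perfect normal subgroup of $G$. A \emph{morphism} $(G,P)\to(G',P')$ is a
homomorphism $G\to G'$ sending $P$ into $P'$. We denote the resulting
category by $\TG$.
\end{definition}

A topogenic group is called \emph{countable}, and a morphism
\emph{injective}, if the underlying group or homomorphism is so. We write $1$
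for the initial object $(1,1)$.

The forgetful functor
\[ U\colon\TG\to\Grp,\qquad (G,P)\mapsto G, \]
has adjoints on both sides. The left adjoint is $G\mapsto(G,1)$. The right
adjoint $M$ endows a group with its largest perfect subgroup, and $UM$ is the
identity. The functor $G\mapsto(G,1)$ has in turn a left adjoint
\[ \pi\colon\TG\to\Grp,\qquad (G,P)\mapsto G/P. \]
In particular, $U$ and $\pi$ preserve colimits.

A \emph{countable part} of $(G,P)$ is a pair $(S,S\cap P)$, where $S$ is a
countable subgroup of $G$ such that $S\cap P$ is perfect.

\begin{lemma}\label{lem:lp}
The category $\TG$ is locally presentable, and every topogenic group is the
directed colimit of its countable parts. The functor $(G,P)\mapsto P$
preserves filtered colimits.
\end{lemma}

\begin{proof}
The colimit of a diagram $(G_i,P_i)$ is $(G,P)$, where $G$ is the colimit of
the $G_i$ and $P$ is the normal subgroup generated by the images of the
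$P_i$. Indeed, $P$ is generated by perfect subgroups, so it is perfect, and
the universal property is clear. If the diagram is filtered, the union of
these images is already a normal subgroup, and $P$ is the colimit of the
$P_i$.

Let $(G,P)$ be a topogenic group. Write each element of $P$, once and for
all, as a product of commutators of elements of $P$. Given a countable
subgroup of $G$, enlarge it by the entries of the expressions chosen for its
elements lying in $P$, and repeat this countably many times. The union is a
countable subgroup $S$ such that $S\cap P$ is perfect. The countable parts
thus form an $\aleph_1$-directed poset with colimit $(G,P)$.

Finally, a morphism out of a countable topogenic group is given by countably
many elements, subject to countably many equations and membership conditions.
Countable topogenic groups are therefore $\aleph_1$-presentable.
\end{proof}

\subsection{Weak equivalences of topogenic groups}

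For $X=(G,P)$, we set
\[ h_0(X)=G/P \qquad\text{and}\qquad h_n(X)=H_n(P),\quad n\geq1. \]
The functors $h_n$ preserve filtered colimits by Lemma~\ref{lem:lp}.

\begin{definition}
A morphism $f$ of topogenic groups is a \emph{weak equivalence} if $h_n(f)$
is an isomorphism for all $n\geq0$. We denote by $\Weq$ the class of weak
equivalences.
\end{definition}

Throughout the paper, $E$ is a homology theory represented by a spectrum, for
instance integral homology. An \emph{$E$-equivalence} of simplicial sets is a
map inducing an isomorphism on $E_*$. A homomorphism of groups is an
\emph{$E$-equivalence} if its image under the nerve functor $N$ is one. We
denote by $\Weq_E$ the class of morphisms $f$ of $\TG$ such that $U(f)$ is an
$E$-equivalence. Note that $G\mapsto E_*(NG)$ preserves filtered colimits.

\section{The plus construction}\label{sec:plus}

We recall here how a topogenic group determines a space, and we identify some
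colimits that this construction takes to homotopy colimits. The results of
this section are classical.

\subsection{Reduced simplicial sets}

Let $\Red$ be the category of simplicial sets with exactly one vertex. It has
a model structure whose cofibrations are the monomorphisms and whose weak
equivalences are the usual ones~\cite[Section~V.6]{GJ}. It models pointed
connected spaces. It has a second model structure, with the same
cofibrations, whose weak equivalences are the $E$-equivalences. This is the
reduced version of Bousfield's localization~\cite{Bousfield}, and its
existence is also a special case of Proposition~\ref{prop:smith} below. The
nerve $N\colon\Grp\to\Red$ is right adjoint to $\pi_1$.

A map $K\to K'$ of connected simplicial sets is \emph{acyclic} if it induces
an isomorphism on homology with coefficients in every $\pi_1K'$-module. We
will use three standard facts.
\begin{itemize}
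\item An acyclic map is an $E$-equivalence.
\item An acyclic map which is bijective on $\pi_1$ is a weak equivalence.
\item The nerve of a surjective homomorphism with acyclic kernel is an
acyclic map, by the Lyndon--Hochschild--Serre spectral sequence.
\end{itemize}

\subsection{The functor $\Pl$}

\begin{proposition}[Quillen]
There is a functor $\Pl\colon\TG\to\Red$ together with an acyclic map
$\eta_X\colon NG\to\Pl X$, natural in $X=(G,P)$, which identifies
$\pi_1\Pl X$ with $G/P$.
\end{proposition}

\begin{proof}
As $P$ is perfect, the Bousfield--Kan completion $NP\to\ZZ_\infty NP$ is a
homology isomorphism with simply connected target~\cite[VII.3.2]{BK}. By van
Kampen's theorem and excision, the map from $NG$ to
$NG\amalg_{NP}\ZZ_\infty NP$ is acyclic and induces $G\to G/P$ on $\pi_1$. To
get a reduced simplicial set, apply $\mathrm{Ex}^\infty$ and keep the
simplices all of whose vertices are the base point.
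\end{proof}

\begin{proposition}\label{prop:weq}
A morphism $f$ of $\TG$ belongs to $\Weq$ if and only if $\Pl f$ is a weak
equivalence. It belongs to $\Weq_E$ if and only if $\Pl f$ is an
$E$-equivalence. In particular, $\Weq\subset\Weq_E$.
\end{proposition}

\begin{proof}
Let $X=(G,P)$. By the acyclicity of $\eta_X$ and Shapiro's lemma, the
homology of the universal cover of $\Pl X$ is naturally isomorphic to
$H_*(G;\ZZ[G/P])\cong H_*(P)$. The first assertion follows by Whitehead's
theorem. The second holds because $\eta_X$ is an $E$-equivalence.
\end{proof}

\subsection{Homotopy cocartesian squares}

\begin{definition}
A commutative square in $\TG$ is \emph{homotopy cocartesian} if $\Pl$ sends
it to a homotopy pushout square.
\end{definition}

These squares inherit the usual properties of homotopy pushouts. They satisfy
the pasting law. A square with two parallel weak equivalences is homotopy
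cocartesian. In a homotopy cocartesian square, the cobase change of a
morphism of $\Weq$ is in $\Weq$, and likewise for $\Weq_E$.

\begin{proposition}\label{prop:amalgam}
\begin{enumerate}[(i)]
\item The pushout square of two injective morphisms $X_0\to X_1$ and
$X_0\to X_2$ of $\TG$ is homotopy cocartesian.
\item The functor $\Pl$ sends filtered colimits to homotopy colimits.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases, let $X_i=(G_i,P_i)$ be the diagram and $X=(G,P)$ its colimit.
Let $K_0$ and $K$ be the homotopy colimits of the $NG_i$ and of the
$\Pl X_i$. We have a commutative square
\[
\xymatrix{
K_0 \ar[r] \ar[d] & NG \ar[d]^{\eta_X} \\
K \ar[r] & \Pl X.
}
\]
The top map is a weak equivalence. In case (i) this is Whitehead's theorem on
amalgamated products~\cite[II.7.3]{Brown}, and in case (ii) it holds because
$N$ preserves filtered colimits. The bottom map is bijective on $\pi_1$,
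since $\pi$ preserves colimits and $\pi_1K$ is the colimit of the $\pi X_i$.

Let $V$ be a $\pi X$-module. The maps $\eta_{X_i}$ and $\eta_X$ induce
isomorphisms on homology with coefficients in $V$. So does $K_0\to K$, by the
Mayer--Vietoris sequence or by exactness of filtered colimits. Hence the
bottom map is acyclic, and it is a weak equivalence.
\end{proof}

\section{The model structures}\label{sec:model}

In this section we construct model structures on $\TG$ and transfer them to
groups along the fully faithful functor
\[ M\colon\Grp\to\TG. \]
We rely on the following form of Smith's theorem, which is proved
in~\cite[Section~A.2.6]{Lurie}; see also~\cite{Beke}.

\begin{proposition}\label{prop:smith}
Let $\Phi\colon\mathbf C\to\mathbf D$ be a functor between locally
presentable categories which preserves filtered colimits. Let $W$ be the
class of morphisms inverted by $\Phi$, and let $I$ be a set of morphisms of
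$\mathbf C$. Suppose that:
\begin{enumerate}[(S1)]
\item every morphism with the right lifting property with respect to $I$ is
in $W$;
\item for every $X\to Y$ in $I$, every morphism $X\to Z$ and every $Z\to Z'$
in $W$, the induced morphism $Z\amalg_XY\to Z'\amalg_XY$ is in $W$.
\end{enumerate}
Then $\mathbf C$ has a left proper combinatorial model structure with $W$ as
its class of weak equivalences and $I$ as a set of generating cofibrations.
\end{proposition}

\subsection{Immersions}

Let $X=(G,P)$ be a topogenic group, $H$ a subgroup of $G$ and $A$ an acyclic
group. We define $X\langle H,A\rangle$ by the pushout square
\begin{equation}\label{eq:imm}
\vcenter{\xymatrix{
(H,1) \ar[r] \ar[d] & X \ar[d] \\
(H\times A,\,1\times A) \ar[r] & X\langle H,A\rangle.
}}
\end{equation}
Its underlying group is the amalgamated product $G*_H(H\times A)$. A morphism
from $X\langle H,A\rangle$ to $X'=(G',P')$ amounts to a morphism
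$u\colon X\to X'$ together with a homomorphism $A\to P'$ whose image commutes
with $u(H)$. In particular, $X\to X\langle H,A\rangle$ has a retraction,
which kills~$A$.

\begin{definition}
An \emph{immersion} is a morphism of $\TG$ isomorphic to one of the form
$X\to X\langle H,A\rangle$.
\end{definition}

When $H=G$, we obtain the inclusion of $X$ in
\[ X\times A=(G\times A,\,P\times A). \]
The projection $X\times A\to X$ is a weak equivalence by the K\"unneth
formula. Hence so is each of its sections.

\begin{proposition}\label{prop:imm}
\begin{enumerate}[(i)]
\item Immersions are stable under pushouts. More precisely, the pushout of
$X\to X\langle H,A\rangle$ along $u\colon X\to Z$ is
$Z\to Z\langle u(H),A\rangle$.
\item Immersions are weak equivalences.
\end{enumerate}
\end{proposition}

\begin{proof}
By the description of morphisms given above, the pushout and
$Z\langle u(H),A\rangle$ have the same universal property. This proves (i).

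The two morphisms out of $(H,1)$ in~\eqref{eq:imm} are injective, so this
square is homotopy cocartesian by Proposition~\ref{prop:amalgam}. Its left
side is a section of the projection $(H,1)\times A\to(H,1)$, hence a weak
equivalence. Its right side is therefore a weak equivalence too.
\end{proof}

\subsection{Mapping cylinders}

\begin{definition}
A morphism $i\colon X\to Y$ of $\TG$ is \emph{flat} if the pushout square of
$i$ along every morphism $X\to Z$ is homotopy cocartesian.
\end{definition}

This is a variant of the notion of $h$-cofibration~\cite{BB}. By the pasting
law, flat morphisms are stable under pushouts. By
Proposition~\ref{prop:amalgam}, the morphism $1\to X$ is flat for every $X$.

Let $f\colon X\to Y$ be a morphism of $\TG$, and let $S=UX$. Choose an
embedding $\alpha\colon S\to A$ in an acyclic group. We consider the three
morphisms
\begin{align*}
j&\colon X\to X\times A, & j(s)&=(s,1),\\
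\delta&\colon X\to X\times A, & \delta(s)&=(s,\alpha(s)),\\
\tilde f&\colon X\to Y\times A, & \tilde f(s)&=(f(s),\alpha(s)).
\end{align*}
The first is an immersion, and the other two are injective. The morphism
$\tilde f$ is the classical way of replacing $f$ by an injection. We will
glue it to $X\times A$ along $\delta$, and enter the result through $j$.

\begin{definition}
The \emph{mapping cylinder} of $f$ is the pushout
\begin{equation}\label{eq:cyl}
\vcenter{\xymatrix{
X \ar[r]^-{\delta} \ar[d]_{\tilde f} & X\times A \ar[d]^{k} \\
Y\times A \ar[r] & \Cyl(f).
}}
\end{equation}
We set $i_f=kj\colon X\to\Cyl(f)$. We denote by $p_f\colon\Cyl(f)\to Y$ the
morphism given by $(s,a)\mapsto f(s)$ on $X\times A$ and by the projection on
$Y\times A$.
\end{definition}

The two formulas for $p_f$ agree on $X$, and we have $f=p_fi_f$. The next
proposition is the main step of the paper.

\begin{proposition}\label{prop:cyl}
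The morphism $p_f$ is a weak equivalence, and the morphism $i_f$ is flat.
\end{proposition}

\begin{proof}
The square~\eqref{eq:cyl} is homotopy cocartesian by
Proposition~\ref{prop:amalgam}. The morphism $\delta$ is a weak equivalence,
being a section of the projection. Hence $Y\times A\to\Cyl(f)$ is a weak
equivalence. Its composite with $p_f$ is the projection onto $Y$, so $p_f$ is
a weak equivalence.

Now let $u\colon X\to Z$ be any morphism. We form the pushout of $i_f=kj$
along $u$ in two steps. By Proposition~\ref{prop:imm}(i), the first step is
the square
\begin{equation}\label{eq:first}
\vcenter{\xymatrix{
X \ar[r]^{u} \ar[d]_{j} & Z \ar[d] \\
X\times A \ar[r]_-{u'} & Z',
}}
\qquad\text{where } Z'=Z\langle u(S),A\rangle.
\end{equation}
Its vertical sides are immersions, hence weak equivalences. It is thus
homotopy cocartesian.

The second step is the right-hand square in the diagram of pushouts
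\begin{equation}\label{eq:second}
\vcenter{\xymatrix{
X \ar[r]^-{\delta} \ar[d]_{\tilde f} & X\times A \ar[d]^{k} \ar[r]^-{u'} &
Z' \ar[d] \\
Y\times A \ar[r] & \Cyl(f) \ar[r] & Z''.
}}
\end{equation}
The composite $u'\delta$ sends $s$ to $(u(s),\alpha(s))\in u(S)\times A$. The
group $u(S)\times A$ embeds in the amalgamated product $UZ'$, and $\alpha$ is
injective. Therefore $u'\delta$ is injective, whether or not $u$ is. By
Proposition~\ref{prop:amalgam}, the outer rectangle of~\eqref{eq:second} is
homotopy cocartesian. So is the left-hand square, and hence so is the
right-hand one. Pasting this last square with~\eqref{eq:first} gives the
pushout square of $i_f$ along $u$, which is thus homotopy cocartesian.
\end{proof}

\subsection{The model structure on $\TG$}

Choose one morphism $f$ in each isomorphism class of morphisms between
countable topogenic groups. For each of them, form $\Cyl(f)$ with a countable
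acyclic group, as allowed by Proposition~\ref{prop:embed}. Let $I$ be the set
consisting of the resulting morphisms $i_f$ and of the morphisms $1\to X$,
where $X$ runs through representatives of the countable topogenic groups. All
the members of $I$ are flat.

\begin{lemma}\label{lem:rlp}
A morphism $g\colon Z\to Z'$ with the right lifting property with respect to
$I$ is a weak equivalence.
\end{lemma}

\begin{proof}
Fix $n\geq0$. Recall that $h_n$ preserves the directed colimits of
Lemma~\ref{lem:lp}.

An element of $h_n(Z')$ comes from a countable part $Y$ of $Z'$. As $1\to Y$
is isomorphic to a member of $I$, the inclusion $Y\to Z'$ lifts along $g$.
Thus $h_n(g)$ is surjective.

Let $z$ be in the kernel of $h_n(g)$. It is the image of some $x\in h_n(X)$,
where $X$ is a countable part of $Z$. There is a countable part $Y$ of $Z'$
such that $g$ restricts to a morphism $f\colon X\to Y$ and $h_n(f)$ kills
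$x$. Consider the lifting problem
\[
\xymatrix{
X \ar[rr] \ar[d]_{i_f} & & Z \ar[d]^{g} \\
\Cyl(f) \ar[r]_-{p_f} \ar@{-->}[urr] & Y \ar[r] & Z'.
}
\]
Since $h_n(p_f)$ is bijective, $h_n(i_f)$ kills $x$. The existence of a lift
then shows that $z$ is trivial.
\end{proof}

\begin{theorem}\label{thm:model}
The category $\TG$ has a left proper combinatorial model structure with
$\Weq$ as its class of weak equivalences and $I$ as a set of generating
cofibrations. The same holds with $\Weq_E$ in place of $\Weq$. In both
structures, the cofibrations are flat and the countable topogenic groups are
cofibrant.
\end{theorem}

\begin{proof}
The category $\TG$ is locally presentable by Lemma~\ref{lem:lp}. The classes
$\Weq$ and $\Weq_E$ consist of the morphisms inverted by $(h_n)_{n\geq0}$ and
by $E_*NU$ respectively, and these functors preserve filtered colimits. We
may thus apply Proposition~\ref{prop:smith}. Condition (S1) follows from
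Lemma~\ref{lem:rlp} and the inclusion $\Weq\subset\Weq_E$. In the situation
of (S2), the morphism $Z\to Z\amalg_XY$ is flat, so its pushout square along
$Z\to Z'$ is homotopy cocartesian. This gives (S2) for both classes.

The two structures have the same cofibrations, and we use the first one to
show that they are flat. Let $c\colon X\to Y$ be a cofibration and let
$u\colon X\to Z$ be a morphism. Form the pushouts
\[
\xymatrix{
X \ar[r]^-{i_u} \ar[d]_{c} & \Cyl(u) \ar[r]^-{p_u} \ar[d] & Z \ar[d] \\
Y \ar[r] & Y' \ar[r] & Y''.
}
\]
The left-hand square is homotopy cocartesian because $i_u$ is flat. The
middle vertical morphism is a cofibration and $p_u$ is a weak equivalence, so
$Y'\to Y''$ is a weak equivalence by left properness. The right-hand square
is therefore homotopy cocartesian, and so is the outer rectangle.

The last assertion holds by the choice of $I$.
\end{proof}

We write $\TG$ for the first of these model categories and $\TG_E$ for the
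second.

\subsection{Transfer}

\begin{theorem}\label{thm:transfer}
The category of groups has a left proper combinatorial model structure
$\Grp_E$ whose weak equivalences are the $E$-equivalences, with $U(I)$ as a
set of generating cofibrations. A homomorphism $q$ is a fibration if and only
if $M(q)$ is a fibration of $\TG_E$. The adjunction $U\dashv M$ is a Quillen
equivalence between $\TG_E$ and $\Grp_E$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:smith} to the functor $E_*N$ and the set
$U(I)$. If $q$ has the right lifting property with respect to $U(I)$, then
$M(q)$ has it with respect to $I$. By Lemma~\ref{lem:rlp}, $M(q)$ is in
$\Weq_E$, which means that $q$ is an $E$-equivalence. This is (S1).

Let $X\to Y$ be in $I$, let $UX\to G$ be a homomorphism and let $G\to G'$ be
an $E$-equivalence. By adjunction we get morphisms $X\to MG\to MG'$, the
second of which is in $\Weq_E$. By condition (S2) in $\TG_E$, the morphism
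\[ MG\amalg_XY\to MG'\amalg_XY \]
is in $\Weq_E$. Since $U$ preserves pushouts and $UM$ is the identity, its
image under $U$ is $G*_{UX}UY\to G'*_{UX}UY$. This is (S2).

The functor $U$ preserves cofibrations and weak equivalences, and $M$
preserves weak equivalences. The unit and the counit of $U\dashv M$ are
identities on underlying groups, hence weak equivalences. The adjunction is
thus a Quillen equivalence. In particular $M$ preserves fibrations.

It remains to see that $M$ reflects fibrations. Let $J$ be a set of
generating trivial cofibrations of $\TG_E$. It suffices to show that every
trivial cofibration $c$ of $\Grp_E$ is a retract of a relative $U(J)$-cell
complex. Factor $c$ as $qc'$, where $c'$ is such a cell complex and $q$ has
the right lifting property with respect to $U(J)$. Then $c'$ is a trivial
cofibration, so $q$ is an $E$-equivalence. Hence $M(q)$ is a trivial
fibration, and $q$ has the right lifting property with respect to $U(I)$. By
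the retract argument, $c$ is a retract of $c'$.
\end{proof}

\begin{remark}\label{rem:trefoil}
No model structure on groups whose weak equivalences are the integral
homology isomorphisms can have all injections among its cofibrations. Indeed,
the trefoil group $G=\langle s,t\mid(st)^2=s^3\rangle$ has the homology of a
circle, and $t^5s^{-3}$ generates $H_1(G)$. This element defines an injective
homology isomorphism $\ZZ\to G$. Its pushout along $\ZZ\to1$ is the inclusion
of the trivial group in the binary icosahedral group, whose third homology
group is $\ZZ/120$.
\end{remark}

Our cofibrations depend on the choice of $I$, and we do not have an explicit
description of the fibrations.

\section{Comparison}\label{sec:compar}

We now compare the model categories of the previous section with reduced
simplicial sets. To do so, we construct a Kan--Thurston functor which is a
left adjoint.

If $C$ is a cosimplicial object in a cocomplete category and $K$ is a
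simplicial set, we denote by $K\otimes C$ the colimit of the $C^n$ over the
simplices $\Delta^n\to K$. If $C$ is a Reedy cofibrant cosimplicial object in
a model category, then $-\otimes C$ sends monomorphisms to cofibrations,
because $\partial\Delta^n\otimes C\to C^n$ is the $n$-th latching morphism
(see~\cite[Chapter~5]{Hovey}).

Let $\bD^n=\Delta^n/\sk_0\Delta^n$. This is a Reedy cofibrant cosimplicial
object of $\Red$, and $K\otimes\bD\cong K$ for every reduced $K$. The
simplicial set $\bD^n$ has the homotopy type of a wedge of $n$ circles.
Setting $F^n=\pi_1\bD^n$, we thus have a weak equivalence $\bD^n\to NF^n$.

Choose a Reedy cofibrant replacement $D\to(F,1)$ in cosimplicial objects of
$\TG$. Such a replacement is built by induction on the degree. As $F^0=1$, we
may and do take $D^0=1$. We obtain an adjunction
\[
L\colon\Red\rightleftarrows\TG\colon R,\qquad
LK=K\otimes D,\qquad (RX)_n=\Hom(D^n,X).
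\]
The functor $L$ preserves cofibrations. Since $\pi$ and $\pi_1$ preserve
colimits and $\pi D\cong F$, there is a natural isomorphism
\begin{equation}\label{eq:pi}
\pi LK\cong K\otimes F\cong\pi_1K.
\end{equation}

\begin{proposition}\label{prop:unit}
There is a natural zigzag of weak equivalences between $\Pl LK$ and $K$, for
$K$ in $\Red$.
\end{proposition}

\begin{proof}
We have degreewise weak equivalences of cosimplicial objects
\[ \Pl D\longrightarrow\Pl(F,1)\longleftarrow NF\longleftarrow\bD. \]
Let $C\to\Pl D$ and $C'\to\Pl(F,1)$ be Reedy trivial fibrations with Reedy
cofibrant sources. By lifting, we obtain degreewise weak equivalences
$C\to C'$ and $\bD\to C'$. Each $n$-simplex of a simplicial set $K$ gives a
morphism $D^n\to K\otimes D$, and hence a map $C^n\to\Pl(K\otimes D)$. We
thus have natural maps
\[
\Pl(K\otimes D)\longleftarrow K\otimes C\longrightarrow K\otimes C'
\longleftarrow K\otimes\bD,
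\]
defined for all simplicial sets $K$. They are weak equivalences when $K$ is
empty or is a standard simplex.

The four functors involved send pushouts along monomorphisms to homotopy
pushouts, and filtered colimits to homotopy colimits. For the last three,
this holds because they preserve colimits and monomorphisms. For the first,
it follows from the flatness of cofibrations (Theorem~\ref{thm:model}) and
from Proposition~\ref{prop:amalgam}(ii). By induction on the dimension and on
the number of nondegenerate simplices, the three maps are weak equivalences
for finite $K$. By passing to filtered colimits, they are so for all $K$. We
conclude by taking $K$ reduced.
\end{proof}

Let $G$ be a group and write $LNG=(\Gamma,Q)$. By~\eqref{eq:pi}, we have a
natural exact sequence
\begin{equation}\label{eq:ext}
1\to Q\to\Gamma\to G\to1.
\end{equation}
By Proposition~\ref{prop:unit}, the universal cover of $\Pl(\Gamma,Q)$ is
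contractible. Its homology is that of $Q$, as we saw in the proof of
Proposition~\ref{prop:weq}. Hence $Q$ is acyclic.

\begin{proposition}\label{prop:counit}
There are natural weak equivalences $X\leftarrow X'\to L\Pl X$, for $X$ in
$\TG$.
\end{proposition}

\begin{proof}
Let $X=(G,P)$ and let $P'$ be the inverse image of $P$ in the group $\Gamma$
of~\eqref{eq:ext}. It is normal, and it is perfect because it is an extension
of $P$ by $Q$. Set $X'=(\Gamma,P')$. The projection $X'\to X$ is bijective on
$h_0$, and $P'\to P$ is surjective with acyclic kernel. This projection is
thus a weak equivalence.

Consider now $L(\eta_X)\colon(\Gamma,Q)\to L\Pl X$. By~\eqref{eq:pi}, its
image under $\pi$ is the quotient map $G\to G/P$. It therefore factors as
\[ (\Gamma,Q)\xrightarrow{\ w\ }X'\xrightarrow{\ v\ }L\Pl X, \]
where $w$ is the identity of $\Gamma$ and $\pi(v)$ is bijective. The map
$\Pl w$ is acyclic, since it is a map under $N\Gamma$ and both its source and
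its target receive acyclic maps from $N\Gamma$. The map
$\Pl(vw)=\Pl L(\eta_X)$ is acyclic as well, since
Proposition~\ref{prop:unit} connects it to $\eta_X$ by weak equivalences.
Hence $\Pl v$ is acyclic. As it is bijective on $\pi_1$, it is a weak
equivalence. All the constructions are natural in $X$.
\end{proof}

\begin{theorem}\label{thm:compar}
\begin{enumerate}[(i)]
\item The adjunction $L\dashv R$ is a Quillen equivalence between $\Red$ and
$\TG$. The inverse of the derived functor of $L$ is induced by the plus
construction.
\item The adjunction $UL\dashv RM$ is a Quillen equivalence between $\Red$,
localized at the $E$-equivalences, and $\Grp_E$. The inverse of the derived
functor of $UL$ is induced by the nerve.
\end{enumerate}
\end{theorem}

\begin{proof}
The functor $L$ preserves cofibrations. It preserves weak equivalences by
Propositions~\ref{prop:weq} and~\ref{prop:unit}, so it is a left Quillen
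functor. By Propositions~\ref{prop:unit} and~\ref{prop:counit}, $L$ and $\Pl$
induce inverse equivalences of homotopy categories. This proves (i).

The functor $UL$ also preserves cofibrations. The acyclic map
$NULK\to\Pl LK$ and Proposition~\ref{prop:unit} provide a natural zigzag of
$E$-equivalences between $NULK$ and $K$. Thus $UL$ preserves
$E$-equivalences, and it is a left Quillen functor. In the other direction,
the natural homomorphism $ULNG\to G$ of~\eqref{eq:ext} is surjective with
acyclic kernel, so it is an $E$-equivalence. Hence $UL$ and $N$ induce
inverse equivalences of homotopy categories, which proves (ii).
\end{proof}

Fibrant replacement gives the following strengthening of the Kan--Thurston
theorem, in which maps are realized by homomorphisms into one fixed group.

\begin{corollary}
For every pointed connected Kan complex $K$, there are a group $G$ and a
pointed acyclic map $NG\to K$ with the following property. For every
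countable group $S$, every pointed map $NS\to K$ is homotopic, as a pointed
map, to the composite $NS\to NG\to K$ for some homomorphism $S\to G$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:compar}, there are a fibrant topogenic group $X=(G,P)$
and a pointed weak equivalence $\Pl X\to K$. We take its composite with
$\eta_X$. By the same theorem, pointed homotopy classes of maps $NS\to K$
correspond to morphisms $(S,1)\to X$ in the homotopy category of $\TG$. Since
$(S,1)$ is cofibrant and $X$ is fibrant, each of these comes from a morphism
of $\TG$.
\end{proof}

\begin{remark}
Identify perfect groups with the topogenic groups of the form $(G,G)$. This
full subcategory is stable under colimits, countable parts and mapping
cylinders. The proof of Theorem~\ref{thm:model} therefore applies to it, with
the members of $I$ that come from perfect groups. It gives a left proper
combinatorial model structure on perfect groups whose weak equivalences are
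the homology isomorphisms. The zigzags of Propositions~\ref{prop:unit}
and~\ref{prop:counit} restrict to simply connected simplicial sets and to
perfect groups. The homotopy category of this model structure is thus that of
pointed simply connected spaces.
\end{remark}

\end{document}
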